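\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A short proof that subcubic graphs are superlinearly 4-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proper vertex coloring is linear if the union of any two color classes induces a forest of paths, and superlinear if, in addition, no vertex of degree two has both neighbors in one class. Settling a conjecture of Esperet, Montassier, and Raspaud, Liu and Yu showed that a connected subcubic graph other than $C_5$ and $K_{3,3}$ can be colored superlinearly from arbitrary lists of size four. We give a short, self-contained proof of their theorem. It starts from a shortest cycle and enlarges the colored set by three rules.
\end{abstract}

\section{Introduction}

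All graphs in this paper are finite and simple, and a graph is {\em subcubic} if its degrees are at most three. A vertex coloring is {\em proper} if no edge has both ends of the same color. Following Yuster (1998, \cite{Y98}), a proper coloring is {\em linear} if the union of any two color classes induces a forest of paths. Thus a linear coloring has no 2-colored cycle, as in the acyclic colorings of Gr\"unbaum (1973, \cite{G73}). It also uses each color at most twice on each neighborhood, a condition of the kind studied by Hind, Molloy, and Reed (1997, \cite{HMR97}).

In list coloring, which goes back to Vizing \cite{V76} and to Erd\H{o}s, Rubin, and Taylor \cite{ERT80}, each vertex $v$ comes with a list $L(v)$, and an {\em $L$-coloring} must take the color of $v$ from $L(v)$. A graph is {\em linearly $k$-choosable} if it has a linear $L$-coloring whenever all lists have size $k$. Esperet, Montassier, and Raspaud \cite{EMR08} showed that subcubic graphs are linearly $5$-choosable, and conjectured that $K_{3,3}$ is the only obstruction to replacing five by four.

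Liu and Yu \cite{LY13} proved the conjecture in a stronger form. They call a linear coloring {\em superlinear} if each vertex of degree two has differently colored neighbors, and they define {\em superlinear $k$-choosability} accordingly.

\begin{theorem}[Liu and Yu \cite{LY13}] \label{main}
A subcubic graph is superlinearly $4$-choosable provided that none of its components is isomorphic to $C_5$ or $K_{3,3}$.
\end{theorem}

Related results had been obtained for acyclic $4$-colorings by Skulrattanakulchai \cite{S04}, and for dynamic list colorings by Akbari, Ghanbari, and Jahanbekam \cite{AGJ09}. Recently Lu, Ying, and Song \cite{LYS26} applied Theorem \ref{main} to proper conflict-free list coloring.

The only earlier proof of Theorem \ref{main} known to us is the one in \cite{LY13}. It analyzes a minimum counterexample in fourteen lemmas, uses the list version of Brooks' Theorem, and ends with the Petersen graph. Much of the work goes into deleted vertices with common neighbors, and into $5$-cycles that may become components after a deletion.

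Our proof has four lemmas and uses no outside result. We grow a colored set, and we require even the {\em uncolored} vertices to see two colors as soon as they have two colored neighbors. Common neighbors then need no separate analysis. Since nothing is deleted, the $5$-cycle matters only when we choose where to start. The graph $K_{3,3}$ appears once, as the case in which a recoloring fails.

Several ingredients come from earlier work. The recoloring in Lemma \ref{vertex} is in the style of the proof of Brooks' Theorem by Melnikov and Vizing \cite{MV69}. The rule in Lemma \ref{edge}, by which a vertex avoids the color attached to its successor, is taken from \cite{LY13}. So is the idea of coloring a $5$-cycle with one defective vertex that is repaired from outside. The greedy coloring of a cycle with unequal lists in Lemma \ref{start} is a standard argument, and attaching cycles to leaves is also done in \cite{LYS26}.

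\section{Proof of Theorem \ref{main}}

We may treat each component separately and ignore isolated vertices. We may also assume that there is no vertex of degree one. Indeed, for each such vertex $v$, add two new vertices, with arbitrary lists of size four, that form a triangle with $v$. The new graph is subcubic and is neither $C_5$ nor $K_{3,3}$. Its superlinear colorings restrict to superlinear colorings of the old graph, because the old vertices of degree two keep their neighborhoods.

Throughout this section, then, $G$ is a connected graph other than $C_5$ and $K_{3,3}$ whose degrees are all two or three, and $L$ is a family of lists of size four.

Let $S \subseteq V(G)$. We write $N(S)$ for the set of vertices outside $S$ that have a neighbor in $S$, and we call $S$ {\em closed} if each of these has only one neighbor in $S$. A {\em coloring of $S$} is a proper $L$-coloring of the induced subgraph $G[S]$. A vertex of $G$, colored or not, is {\em satisfied} if it has two colored neighbors with different colors. A coloring of $S$ is {\em good} if
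\begin{enumerate}
\item[(G1)] there is no 2-colored cycle;
\item[(G2)] every vertex of $S$ is satisfied; and
\item[(G3)] every vertex outside $S$ with at least two neighbors in $S$ is satisfied.
\end{enumerate}
The set $S$ is {\em good} if it has a good coloring.

By (G1) and (G2), any two color classes of a good coloring induce a forest of paths. Hence a good coloring of $V(G)$ is superlinear, and our aim is to show that $V(G)$ is good. We use two facts without comment. A satisfied vertex stays satisfied when more vertices are colored. A vertex whose colored neighbors have pairwise different colors lies on no 2-colored cycle.

The first three lemmas enlarge a good set, and the fourth provides one to start from. An {\em $(i,j)$-path} is a path all of whose vertices have color $i$ or $j$.

\begin{lemma} \label{vertex}
If $S$ is good and $v \notin S$ has at least two neighbors in $S$, then $S \cup \{v\}$ is good.
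\end{lemma}

\begin{proof}
Suppose not, and let $f$ be any good coloring of $S$. By (G3), $v$ is satisfied.

Assume first that the colored neighbors of $v$ have pairwise different colors. Let each of them forbid its own color. If an uncolored neighbor of $v$ has exactly one neighbor in $S$, let it forbid the color of that neighbor. At most three colors are forbidden, and giving $v$ any other color of $L(v)$ yields a good coloring, a contradiction.

So $v$ has three neighbors $u,u_1,u_2$ in $S$, and we can name the colors so that $f(u)=f(u_1)=1$, $f(u_2)=2$, and $3,4 \in L(v)$. Giving $v$ a color $j \in \{3,4\}$ preserves (G2) and (G3), so it must create a 2-colored cycle. Hence $f$ has a $(1,j)$-path $P_{1j}$ from $u$ to $u_1$ for $j=3,4$. In particular, the neighbors of $u$ other than $v$ are a vertex $x$ of color $3$ and a vertex $y$ of color $4$.

Obtain $f'$ from $f$ by recoloring $u$ from $L(u)-\{1,3,4\}$. No 2-colored cycle passes through $u$. The vertices $x$ and $y$ stay satisfied, since each has a second neighbor of color $1$ on $P_{13}$ or $P_{14}$, and $v$ still sees $1$ and $2$. So $f'$ is good, and the previous two paragraphs apply to it. They show that $f'(u)=2$, and that $f'$ has a $(2,j)$-path $P_{2j}$ from $u$ to $u_2$ for $j=3,4$.

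For $i=1,2$, let $P_{i3}$ begin with $u,x,x_i$ and let $P_{i4}$ begin with $u,y,y_i$. If $x_i=y_i=u_i$ for both $i$, then each of $v,x,y$ is adjacent to each of $u,u_1,u_2$, and $G=K_{3,3}$. The situation is symmetric under exchanging $3$ with $4$, and under exchanging $1$ with $2$ and $f$ with $f'$. So we may assume that $x_1 \neq u_1$.

The neighbors $u,x_1,x_2$ of $x$ have colors $1,1,2$ under $f$. Obtain a coloring $g$ of $S \cup \{v\}$ from $f$ by recoloring $x$ from $L(x)-\{1,2,3\}$ and giving $v$ the color $3$. Each of $u,x_1,x_2$ is satisfied, because it has a neighbor of color $3$ besides $x$. For $u$ this neighbor is $v$. For $x_i$ it is the next vertex of $P_{i3}$, or $v$ if $x_i=u_i$. As $v$ and $x$ have no uncolored neighbors, (G2) and (G3) hold. Therefore $g$ has a 2-colored cycle $D$.

The cycle $D$ contains $v$ or $x$. Each of these has exactly two neighbors of equal color, one of which is $u$, so $D$ contains $u$. The neighbors $v,x,y$ of $u$ have colors $3,g(x),4$, where $g(x) \neq 3$. Hence $g(x)=4$ and $D$ contains the path $yuxx_1$. Now $D-x$ and $P_{14}$ show that the three distinct vertices $u,u_1,x_1$ lie in one component of the subgraph induced by the colors $1$ and $4$ of $f$. This component is a path. However, all three are ends of it: each of $u,u_1$ is adjacent to $v$ and to a vertex of color $3$ on $P_{13}$, and $x_1$ is adjacent to two vertices of color $3$ on $P_{13}$. This is a contradiction.
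\end{proof}

\begin{lemma} \label{edge}
If $S$ is good and closed and $G[N(S)]$ has an edge, then some good set properly contains $S$.
\end{lemma}

\begin{proof}
The graph $G[N(S)]$ has maximum degree at most two, so it has a component that is a path $v_1 \dots v_k$ with $k \geq 2$ or a cycle $v_1 \dots v_kv_1$. Let $f$ be a good coloring of $S$, and let $c_i$ be the color of the neighbor of $v_i$ in $S$. Choose
\[
f(v_2) \in L(v_2)-\{c_1,c_2,c_3\}, \qquad f(v_1) \in L(v_1)-\{c_1,c_2,f(v_2)\},
\]
omitting $c_3$ if $k=2$. Now $v_1$, $v_2$, and $v_3$ (if it exists) are satisfied.

If the component is a path, we stop. Apart from $v_3$, an uncolored neighbor of $v_1$ or $v_2$ has no neighbor in $S$, so (G3) holds because $f(v_1) \neq f(v_2)$.

If the component is a cycle, we go on to choose
\[
f(v_i) \in L(v_i)-\{c_i,c_{i+1},f(v_{i-1})\} \qquad \text{for } i=3,\dots,k-1.
\]
Then all of $v_1,\dots,v_k$ are satisfied, and $v_k$ is the only uncolored vertex that has gained a colored neighbor.

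In both cases, the colored neighbors of each new vertex had pairwise different colors at the moment it was colored. So no 2-colored cycle was created, and the new coloring is good.
\end{proof}

The next lemma tolerates one unsatisfied vertex, which will let us start from a $5$-cycle.

\begin{lemma} \label{ear}
Let $S \neq V(G)$ be a nonempty closed set such that $G[S]$ has no isolated vertex and $G[N(S)]$ has maximum degree at most one. Then there is a vertex $v_0 \in S$ with the following property. If $S$ has a coloring with no 2-colored cycle in which every vertex of $S-\{v_0\}$ is satisfied, then some good set properly contains $S$.
\end{lemma}

\begin{proof}
An {\em excursion} is a walk $v_0v_1 \dots v_{k+1}$ with $k \geq 1$ such that $v_0,v_{k+1} \in S$, and such that $v_i \notin S$ and $v_{i-1} \neq v_{i+1}$ for $1 \leq i \leq k$. Excursions exist. Leave $S$ along an edge and keep walking, never turning straight back, until the walk enters $S$ or repeats a vertex. In the latter case, go back to $S$ along the path by which that vertex was first reached.

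Fix a shortest excursion $v_0v_1 \dots v_{k+1}$; its first vertex is the $v_0$ of the statement. Let $m \leq k$ be the largest index such that $v_1,\dots,v_m$ are distinct, and let $T=\{v_1,\dots,v_m\}$. Since $S$ is closed, $k \geq 2$. Either $m=k$ and $v_{m+1} \in S$, or $3 \leq m<k$ and $v_{m+1} \in \{v_1,\dots,v_{m-2}\}$. We claim the following.
\begin{enumerate}
\item[(a)] The only edges of $G[S \cup T]$ that meet $T$ are $v_0v_1,\dots,v_mv_{m+1}$.
\item[(b)] If $w \notin S \cup T$ is adjacent to $v_i$ and $v_j$, where $1 \leq i<j \leq m$, then $j-i \leq 2$.
\item[(c)] If $w \notin S \cup T$ is adjacent to $z \in S$ and to $v_i$, where $1 \leq i \leq m$, then $k=3$ and $i=2$.
\end{enumerate}
For (a), any other edge is of the form $v_iv_j$ with $1 \leq i<j \leq m$, or of the form $zv_j$ with $z \in S$ and $2 \leq j \leq m$. It gives a shorter excursion $v_0 \dots v_iv_j \dots v_{k+1}$ or $zv_j \dots v_{k+1}$. For (b), compare with the excursion $v_0 \dots v_iwv_j \dots v_{k+1}$. For (c), the excursions $v_0 \dots v_iwz$ and $zwv_i \dots v_{k+1}$ show that $k-1 \leq i \leq 2$. Moreover $k \neq 2$, as otherwise $v_i$ would have degree two in $G[N(S)]$.

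Now let $f$ be a coloring of $S$ as in the statement, and let $v_{-1}$ be a neighbor of $v_0$ in $S$. We extend $f$ to $T$ so that any three consecutive terms of
\[
v_{-1},v_0,v_1,\dots,v_{m+1}
\]
have three different colors. If there is no vertex $w$ as in (c), color $v_1,\dots,v_m$ in this order. Each $v_i$ avoids the colors of $v_{i-1}$ and $v_{i-2}$, and if $i \geq m-1$ it also avoids that of $v_{m+1}$, which is already colored. If there is such a $w$, then $w$ and $z$ are unique and $m=k=3$. In this case choose, in order,
\begin{align*}
f(v_2) &\in L(v_2)-\{f(v_0),f(v_4),f(z)\},\\
f(v_1) &\in L(v_1)-\{f(v_{-1}),f(v_0),f(v_2)\},\\
f(v_3) &\in L(v_3)-\{f(v_1),f(v_2),f(v_4)\}.
\end{align*}

The extension is proper by (a), and $v_0,\dots,v_m$ are satisfied, so (G2) holds. By (a), every cycle of $G[S \cup T]$ that meets $T$ contains the path $v_{m-1}v_mv_{m+1}$, so (G1) holds. Finally, an uncolored vertex with two colored neighbors has one of them in $T$, since $S$ is closed. It is satisfied by (b) if the other is in $T$, and by (c) and the choice of $f(v_2)$ if the other is in $S$. Hence $S \cup T$ is good.
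\end{proof}

\begin{lemma} \label{start}
There is a nonempty good set.
\end{lemma}

\begin{proof}
Let $C=u_1 \dots u_nu_1$ be a shortest cycle of $G$. It is induced. If $n \geq 5$, then $V(C)$ is closed, since an outside vertex with two neighbors on $C$ would lie on a cycle of length at most $\lfloor n/2 \rfloor+2<n$. So it suffices to color $C$ in such a way that any three consecutive vertices have different colors. (For $n \leq 4$ all the colors are then distinct, which gives (G3).)

Suppose that the lists on $C$ are not all equal, say $L(u_1) \neq L(u_n)$. Color $u_1$ from $L(u_1)-L(u_n)$, and then color $u_2,\dots,u_n$ in order, each vertex avoiding the colors already used within distance two along $C$. Only $u_n$ can have four colors to avoid, and one of those is not in its list. So we succeed.

We may therefore assume that the lists are constant on every shortest cycle, and equal to $\{1,2,3,4\}$ on $C$. If $n \neq 5$, then $n$ is a sum of threes and fours, and we color $C$ with blocks $123$ and $1234$. So let $n=5$, and put $S=V(C)$. Since $G \neq C_5$, we have $S \neq V(G)$.

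If $G[N(S)]$ has maximum degree at most one, take the vertex $v_0$ given by Lemma \ref{ear}, and color $C$ with $1,2,3,4,2$, starting at $v_0$. Every vertex of $C$ except $v_0$ is satisfied, so Lemma \ref{ear} provides a good set containing $S$.

Otherwise some $w_1 \in N(S)$, say adjacent to $u_1$, has two neighbors in $N(S)$. As $G$ has no cycle of length less than five, these can be named $w_3$ and $w_4$ so that $w_3u_3$ and $w_4u_4$ are edges. The $5$-cycle $w_1w_3u_3u_4w_4w_1$ meets $C$, so its lists are also $\{1,2,3,4\}$. The subgraph $H$ induced by $S \cup \{w_1,w_3,w_4\}$ consists of the two $5$-cycles and the edge $u_1w_1$. Color it as follows.
\begin{center}
\begin{tabular}{l|cccc|cccc}
vertex & $u_1$ & $w_1$ & $u_3$ & $u_4$ & $u_2$ & $u_5$ & $w_3$ & $w_4$\\ \hline
its color & 1 & 4 & 3 & 2 & 2 & 4 & 1 & 3\\
colors seen & 2,4,4 & 1,1,3 & 1,2,2 & 3,3,4 & 1,3 & 1,2 & 3,4 & 2,4
\end{tabular}
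\end{center}
This coloring is proper and obeys (G2). The first four vertices induce a matching, so every cycle of $H$ contains one of the last four, whose two neighbors in $H$ have different colors. This gives (G1). Only the last four vertices can have neighbors outside $H$, and their colors are distinct. This gives (G3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ be a largest good set. It is nonempty by Lemma \ref{start}, it is closed by Lemma \ref{vertex}, and $G[N(S)]$ has no edge by Lemma \ref{edge}. By (G2), $G[S]$ has no isolated vertex. If $S \neq V(G)$, then Lemma \ref{ear} gives a larger good set. Hence $S=V(G)$, and $G$ has a superlinear $L$-coloring.
\end{proof}

\section{Finding the coloring}

The proof gives an algorithm with running time $O(|V(G)|^2)$. A shortest cycle is found by a breadth-first search from each vertex, and Lemma \ref{start} inspects the lists on at most two such cycles. After that there are at most $|V(G)|$ enlargements, each taking linear time. Lemma \ref{vertex} follows at most four 2-colored paths, Lemma \ref{edge} traverses one path or cycle, and the shortest excursion in Lemma \ref{ear} is found by a breadth-first search on directed edges.

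Besides Theorem \ref{main}, Liu and Yu \cite{LY13} obtain a linear-time algorithm. We do not recover that running time.

\begin{thebibliography}{99}

\bibitem{AGJ09} S. Akbari, M. Ghanbari, and S. Jahanbekam, {\it On the list dynamic coloring of graphs}, Discrete Appl. Math. 157 (2009) 3005--3007.

\bibitem{ERT80} P. Erd\H{o}s, A. L. Rubin, and H. Taylor, {\it Choosability in graphs}, Congr. Numer. 26 (1980) 125--157.

\bibitem{EMR08} L. Esperet, M. Montassier, and A. Raspaud, {\it Linear choosability of graphs}, Discrete Math. 308 (2008) 3938--3950.

\bibitem{G73} B. Gr\"unbaum, {\it Acyclic colorings of planar graphs}, Israel J. Math. 14 (1973) 390--408.

\bibitem{HMR97} H. Hind, M. Molloy, and B. Reed, {\it Colouring a graph frugally}, Combinatorica 17 (1997) 469--482.

\bibitem{LY13} C.-H. Liu and G. Yu, {\it Linear colorings of subcubic graphs}, European J. Combin. 34 (2013) 1040--1050; arXiv:1206.5348.

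\bibitem{LYS26} Z. Lu, Q. Ying, and H. Song, {\it Proper conflict-free choosability for graphs with bounded average degree}, arXiv:2608.29375 (2026).

\bibitem{MV69} L. S. Melnikov and V. G. Vizing, {\it New proof of Brooks' theorem}, J. Combin. Theory 7 (1969) 289--290.

\bibitem{S04} S. Skulrattanakulchai, {\it Acyclic colorings of subcubic graphs}, Inform. Process. Lett. 92 (2004) 161--167.

\bibitem{V76} V. G. Vizing, {\it Coloring the vertices of a graph in prescribed colors} (in Russian), Diskret. Analiz 29 (1976) 3--10.

\bibitem{Y98} R. Yuster, {\it Linear coloring of graphs}, Discrete Math. 185 (1998) 293--297.

\end{thebibliography}

\end{document}
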